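\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Emptiness formation probability and Painlev\'e VI]
{Emptiness formation probability and the sixth Painlev\'e equation:
an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Kitaev and Pronko on the emptiness
formation probability of the free-fermion six-vertex model with domain wall
boundary conditions. The sixth Painlev\'e equation comes from one integration
by parts and a $2\times2$ determinant. The complete asymptotic expansions then
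follow from the maximum principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Painlev\'e equations for correlation functions are usually derived from
isomonodromy theory or from integrable hierarchies. Once such an equation is
known, formal asymptotic series are easy to produce. It is harder to prove that
the correlation function follows one of them, and this usually takes a second
theory, such as Riemann--Hilbert analysis.

Kitaev and Pronko \cite{KP} treated both problems for the emptiness formation
probability (EFP) of the six-vertex model. They identified it with a
$\tau$-function of the sixth Painlev\'e equation (P6) and expanded it to all
orders in the thermodynamic limit. Here we prove all three of their theorems by
linear algebra and real calculus. The only fact taken from the theory of the
model is the Hankel determinant formula \eqref{hankel}, which predates \cite{KP}
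and is an input there as well.

\subsection{The model}

Take $N$ horizontal and $N$ vertical lines, and orient the edges so that two
arrows enter and two leave each vertex. Domain wall boundary conditions make the
external vertical arrows point inwards and the external horizontal arrows point
outwards. A vertex has type 1, 2, 3, or 4 if its arrows point right and up, left
and down, right and down, or left and up, respectively. The other two vertices
have types 5 and 6. The probability of a configuration is proportional to the
product of the vertex weights
\[
w_1=w_2=\sqrt{1-\alpha},\qquad w_3=w_4=\sqrt\alpha,\qquad w_5=w_6=1,
\qquad 0<\alpha<1.
\]

\subsection{Emptiness formation probability}

Let $N=r+s+q$ with integers $0\le s\le r$ and $q\ge0$. The EFP $F_{r,s,q}$ is
the probability that the first $s+q$ vertices in each of the top $s$ rows have
type 2.

\begin{theorem}\label{T1}
The function
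\[
\sigma=\alpha(\alpha-1)\frac{\rmd}{\rmd\alpha}\log F_{r,s,q}
-\frac{N^2}{4}\alpha+\frac{Nq+2rs}{4}
\]
satisfies the $\sigma$-form of P6,
\begin{equation}\label{sigma}
\alpha^2(\alpha-1)^2\sigma'(\sigma'')^2
+\left\{(1-2\alpha)(\sigma')^2+2\sigma\sigma'+\nu_1\nu_2\nu_3\nu_4\right\}^2
=\prod_{k=1}^4\left(\sigma'+\nu_k^2\right),
\end{equation}
with $\nu_1=\nu_3=-N/2$, $\nu_2=-(r-q-s)/2$, and $\nu_4=(r+q-s)/2$.
\end{theorem}

The proof in \cite{KP} passes through an integrable Fredholm operator, its
resolvent, a Fuchs pair, and the Jimbo--Miwa theory. Another proof rests on
Okamoto's theory \cite{FW}. By a duality \cite[Theorem 2.5]{BCMS}, the EFP is
also a gap probability of the Jacobi unitary ensemble. For that quantity P6 was
obtained by Haine and Semengue \cite{HS}, who combined the third-order equation
of Tracy and Widom \cite{TW} with one coming from the KP hierarchy. The most
elementary derivation we know, and the closest to ours, is by Chen and Zhang
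\cite{CZ}. They extract thirteen relations from three compatibility conditions
for ladder operators, add the Toda equations, and eliminate four auxiliary
sequences.

We avoid this elimination by moving the endpoint $\alpha$ and the integration
variable along the same vector field. Differentiation along it acts on the
orthonormal functions by a skew-symmetric tridiagonal matrix. For classical
weights on a fixed interval this is a familiar device \cite{AFNM}. The resulting
linear system is of the kind found in \cite{TW,M}, and the formula for $H'$ in
\eqref{HK} below appears in \cite{CZ}. The reading of the $\sigma$-form as an
identity for traceless matrices comes from isomonodromy theory, see \cite{Hi}.
We use no result of these papers, and we reprove the duality.

\subsection{Main result: asymptotic expansions}

Put
\[
v=\frac sr,\qquad u=\frac{1-\sqrt\alpha}{1+\sqrt\alpha}.
\]

\begin{theorem}\label{T2}
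For every $M$, as $s\to\infty$, uniformly for $v$ in compact subsets of $(u,1)$,
\begin{multline*}
\log F_{r,s,0}=-\varphi s^2-\frac1{12}\log s
+\frac18\log\frac{(1-u^2)v^2}{v^2-u^2}-\frac1{12}\log\frac{1-v^2}{2}+\zeta'(-1)\\
+\sum_{k=1}^M a_{2k}s^{-2k}+O(s^{-2M-2}),
\end{multline*}
where $\zeta$ is the Riemann zeta-function and
\[
\varphi=\log\frac vu-\frac{(1-v)^2}{2v^2}\log\frac{1-v}{1-u}
-\frac{(1+v)^2}{2v^2}\log\frac{1+v}{1+u}.
\]
The $a_{2k}$ are rational in $u^2$ and $v^2$, with poles only at $v^2=1$ and
$v^2=u^2$. The first two are
\begin{align*}
a_2&=\frac{u^2(1-v^2)(2v^4+5u^2v^2-u^4)}{64(v^2-u^2)^3}
-\frac{(1+v^2)(v^2-(1-v^2)^2)}{120(1-v^2)^2}-\frac1{64},\\
a_4&=-\frac{u^2(1-v^2)}{256(v^2-u^2)^6}
\big[10v^{10}u^2-2v^{10}-90v^8u^2+140v^8u^4+105v^6u^6\\
&\qquad-160v^6u^4-4v^4u^8+5v^4u^6-6v^2u^8+v^2u^{10}+u^{10}\big]\\
&\quad-\frac{v^6(v^6-4v^4+5v^2-10)}{504(1-v^2)^4}+\frac{31}{16128}.
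\end{align*}
\end{theorem}

\begin{theorem}\label{T3}
For every $M$, as $s\to\infty$, uniformly for $v$ in compact subsets of $(0,u)$,
\begin{multline*}
\log(1-F_{r,s,0})=-\chi s-\log s
+\log\frac{v^2(1-u^2)^2}{32\pi\sqrt u\,[(u-v)(1-uv)]^{3/2}}\\
+\sum_{k=1}^M b_ks^{-k}+O(s^{-M-1}),
\end{multline*}
where
\[
\chi=\frac4v\log\frac{\sqrt{1-uv}+\sqrt{u(u-v)}}{\sqrt{1-u^2}}
-4\log\frac{\sqrt{u(1-uv)}+\sqrt{u-v}}{\sqrt{(1-u^2)v}}
\]
and $b_k=b_k(u,v)$. The first two coefficients are
\begin{align*}
b_1&=\frac{9v^2(1+u^4)-36uv(1+v^2)(1+u^2)-(8-142v^2+8v^4)u^2}
{48\sqrt u\,[(u-v)(1-uv)]^{3/2}},\\
b_2&=\frac{v^2}{64u(u-v)^3(1-uv)^3}\big[3v^2(u^8+1)-8uv(v^2+1)(u^6+1)\\
&\qquad+4u^2(10v^4+v^2+10)(u^4+1)-120u^3v(v^2+1)(u^2+1)\\
&\qquad-(16v^4-370v^2+16)u^4\big].
\end{align*}
\end{theorem}

\begin{remark}
Theorem 1.3 of the arXiv text of \cite{KP} has a misprint in $b_1$: the overall
sign is reversed, and $2$ stands in place of both $8$'s. The formula for $b_1$
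in terms of $\alpha$, given there in Sect.~4.3 and Appendix~B, agrees with ours.
\end{remark}

The rates $\varphi$ and $\chi$ were found in \cite{CP13} and \cite{J},
respectively. In \cite{KP}, Theorem~\ref{T2} is justified by passing to
Okamoto's Hamiltonian system, applying Wasow's theorem on singular perturbations,
and identifying the solution so obtained through Jimbo's local theory of P6.
Expansions up to the constant term, also for $q\ne0$, are proved in
\cite{BCMS,CC}; in the regime of Theorem~\ref{T2} they rest on Riemann--Hilbert
analysis. Loop equations give another general route to expansions of all orders
\cite{BG}.

Our argument replaces these tools by one observation: for $q=0$ the function
$\sigma$ is convex, and because of this \eqref{sigma} obeys a maximum principle.
The EFP can then be compared directly with a truncated formal series. Comparison
arguments are classical for boundary value problems, and the function $f$ of
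Sect.~\ref{S41} is an analogue of the Hastings--McLeod solution \cite{HM}, but we
have not seen the $\sigma$-form used in this way. We follow \cite{KP} in
generating the coefficients from the equation and in fixing the integration
constants at $\alpha=1$ and $\alpha=0$; see also \cite{DIK}.

\section{EFP and orthogonal polynomials}

In this section we write the EFP as a Gram determinant and differentiate the
associated orthogonal polynomials. Throughout the paper,
\[
F=F_{r,s,q},\qquad n=r-s,\qquad \kappa=\alpha(1-\alpha),\qquad
H=-\kappa(\log F)',
\]
so that $N=2s+n+q$. Primes denote derivatives in $\alpha$. In this section
$s\ge1$.

\subsection{EFP as a Gram determinant}

We start from Pronko's formula \cite{P}, see also \cite[Proposition 1.1]{CP15}:
\begin{equation}\label{hankel}
F=\frac{(q!)^s}{\prod_{k=0}^{s-1}(q+k)!\,k!}\,
\frac{(1-\alpha)^{s(s+q)}}{\alpha^{s(s-1)/2}}
\det_{0\le j,k<s}\left[\sum_{m=0}^{r-1}m^{j+k}\binom{m+q}{m}\alpha^m\right].
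\end{equation}
By the Cauchy--Binet formula, $F/(1-\alpha)^{s(s+q)}$ is a polynomial with
nonnegative coefficients and constant term $1$.

\begin{proposition}\label{gram}
Let $w(x)=x^n(1-x)^q$. Then $F=D(\alpha)/D(0)$, where
\[
D(\alpha)=\det_{0\le j,k<s}\int_\alpha^1x^{j+k}w(x)\,\rmd x.
\]
\end{proposition}

\begin{proof}
We ignore nonzero factors independent of $\alpha$. Row operations in
\eqref{hankel} replace $m^j$ by $m(m-1)\cdots(m-j+1)$, and column operations
replace $m^k\binom{m+q}m$ by $\binom{m+q+k}m$. Hence $F/(1-\alpha)^{s(s+q)}$ is
proportional to the Wronskian of the functions
\[
\sum_{m=0}^{r-1}\binom{m+q+k}{m}\alpha^m\ \propto\
\int_0^1x^{r-1}y^{q+k}\,\rmd y,\qquad x=(1-y)+\alpha y,
\]
where we used the binomial theorem and the beta integral. The $j$th derivative
is proportional to $\int_0^1x^ny^{q+k}\,y^jx^{s-1-j}\,\rmd y$. The polynomials
$y^jx^{s-1-j}$ and $y^j$, $0\le j<s$, are related by a unitriangular matrix.
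Therefore
\begin{equation}\label{near1}
F\propto(1-\alpha)^{s(s+q)}\det\int_0^1x^ny^{q+j+k}\,\rmd y
=\det\int_\alpha^1(1-x)^{j+k}w\,\rmd x=D(\alpha).
\end{equation}
The constant is fixed by $F|_{\alpha=0}=1$.
\end{proof}

\subsection{The linear system}

Let $P_j$ be the monic orthogonal polynomials for $w$ on $(\alpha,1)$, with
squared norms $h_j$. The functions $e_j=\sqrt{w/h_j}\,P_j$ are orthonormal in
$L^2(\alpha,1)$ and satisfy
\begin{equation}\label{rec}
xe_j=c_{j+1}e_{j+1}+d_je_j+c_je_{j-1},\qquad c_j=\sqrt{h_j/h_{j-1}},\quad c_0=0.
\end{equation}
Write $[\,\cdot\,,\cdot\,]$ for the determinant of two vectors. The
Christoffel--Darboux formula is
\[
K(x,y):=\sum_{j<s}e_j(x)e_j(y)=\frac{[\Psi(x),\Psi(y)]}{x-y},\qquad
\Psi=\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}
=\sqrt w\begin{pmatrix}P_s\\ P_{s-1}/h_{s-1}\end{pmatrix}.
\]

\begin{proposition}
Let $\nabla=\kappa\,\partial_\alpha+x(1-x)\partial_x$. There is a traceless
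matrix $C=C(\alpha)$ such that
\begin{gather}
\partial_\alpha\Psi(x)=K(x,\alpha)\Psi(\alpha),\label{da}\\
\nabla\Psi(x)=A(x)\Psi(x),\qquad A(x)=C-\tfrac N2x\diag(1,-1).\label{nabla}
\end{gather}
Moreover,
\begin{equation}\label{HK}
H=\kappa K(\alpha,\alpha),\qquad H'=-N\psi_1(\alpha)\psi_2(\alpha).
\end{equation}
\end{proposition}

\begin{proof}
The derivative of the Gram matrix is $-w(\alpha)(\alpha^{j+k})$, so
$(\log D)'=-K(\alpha,\alpha)$. This is the first formula in \eqref{HK}.

For $g=\sqrt w\,x^j$ with $j<s$, the products $\langle\psi_i,g\rangle$ do not
depend on $\alpha$. Thus
$\langle\partial_\alpha\psi_i,g\rangle=\psi_i(\alpha)g(\alpha)$. Since
$\partial_\alpha\psi_i$ lies in the span of these $g$, whose reproducing kernel
is $K$, we get \eqref{da}.

Put $\mathcal D=\nabla+\frac12-x$. On integrating by parts, the two boundary
terms at $x=\alpha$ cancel, and
\[
0=\kappa\frac{\rmd}{\rmd\alpha}\langle e_j,e_k\rangle
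=\langle\mathcal De_j,e_k\rangle+\langle e_j,\mathcal De_k\rangle.
\]
Also $\mathcal D(\sqrt w\,x^j)=\sqrt w\,(-\gamma_{j+1}x^{j+1}+\text{lower powers})$,
where $\gamma_j=j+(n+q)/2$. So $\mathcal D$ is skew-symmetric and raises the
degree by one, which forces
\begin{equation}\label{tri}
\mathcal De_j=-\gamma_{j+1}c_{j+1}e_{j+1}+\gamma_jc_je_{j-1}.
\end{equation}
Take $j=s,s-1$ and remove $e_{s+1}$ and $e_{s-2}$ by \eqref{rec}. As
$\gamma_s=N/2$, this gives \eqref{nabla} with some matrix $C$.

Now add $y(1-y)\partial_y$ to $\nabla$ and apply it to the sum defining $K$. By
\eqref{tri} the sum telescopes:
\[
(\nabla+1-x-y)K(x,y)=-\tfrac N2\big(\psi_1(x)\psi_2(y)+\psi_2(x)\psi_1(y)\big).
\]
At $x=y=\alpha$ this is the second formula in \eqref{HK}. If the left side is
computed instead from the Christoffel--Darboux formula and \eqref{nabla}, the
result is the same right side plus $K(x,y)\tr C$. Hence $\tr C=0$.
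\end{proof}

\section{EFP and P6}

We prove Theorem~\ref{T1} by evaluating the linear system at $x=\alpha,0,1$. Put
\[
X=H',\qquad Y=\alpha H'-H,\qquad Z=(1-\alpha)H'+H,
\]
so that $X=Y+Z$.

\begin{proposition}
We have
\begin{equation}\label{XYZ}
(\kappa H'')^2=4XYZ+n^2XZ+q^2XY-N^2YZ.
\end{equation}
\end{proposition}

\begin{proof}
If $s=0$ then $H=0$, so let $s\ge1$. Below, $\Psi$ and $\psi_i$ without an
argument are taken at $x=\alpha$. By \eqref{da} and \eqref{nabla},
\begin{equation}\label{dx}
x(1-x)\partial_x\Psi(x)=A(x)\Psi(x)-\kappa K(x,\alpha)\Psi
=\Big(A(x)-\frac{\kappa S}{x-\alpha}\Big)\Psi(x),
\end{equation}
where $S$ is the nilpotent map $\Phi\mapsto[\Phi,\Psi]\Psi$.

At $x=\alpha$ we get $H=\kappa[\partial_x\Psi,\Psi]=[A(\alpha)\Psi,\Psi]$. The
affine function $x\mapsto[A(x)\Psi,\Psi]$ has slope $-N\psi_1\psi_2=H'$.
Therefore
\begin{equation}\label{tangent}
[A(0)\Psi,\Psi]=-Y,\qquad [A(1)\Psi,\Psi]=Z.
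\end{equation}

Next divide \eqref{dx} by $\sqrt w$ and let $x\to0$ and $x\to1$. Since $P_s$
vanishes at neither point, $A(0)+(1-\alpha)S$ has the eigenvalue $n/2$, and
$A(1)-\alpha S$ has the eigenvalue $-q/2$. Both matrices are traceless, and
$\det(A+\lambda S)=\det A-\lambda[A\Psi,\Psi]$ for traceless $A$. So
\begin{equation}\label{dets}
-4\det A(0)=n^2+4(1-\alpha)Y,\qquad -4\det A(1)=q^2+4\alpha Z.
\end{equation}

On the line $x=\alpha$ the operator $\nabla$ is $\kappa\,\rmd/\rmd\alpha$.
Applying it to the second formula in \eqref{HK}, and writing out the first
formula in \eqref{tangent}, we find
\[
N(C_{12}\psi_2^2+C_{21}\psi_1^2)=-\kappa H'',\qquad
N(C_{12}\psi_2^2-C_{21}\psi_1^2)=2C_{11}X-NY.
\]
Subtracting the squares gives
\begin{align*}
(\kappa H'')^2&=(2C_{11}X-NY)^2+4C_{12}C_{21}X^2\\
&=-4XZ\det A(0)-4XY\det A(1)-N^2YZ.
\end{align*}
Now insert \eqref{dets}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
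We have $\sigma'=X-N^2/4$. With $\lambda=(q^2-n^2)/4$, the expression in braces
in \eqref{sigma} is $\sigma'(Z-Y)+\lambda X$, and the right side of
\eqref{sigma} is $X^2\big((\sigma')^2+\frac12(n^2+q^2)\sigma'+\lambda^2\big)$.
Since $X=Y+Z$, the right side minus the squared braces equals
$\sigma'(4\sigma'YZ+n^2XZ+q^2XY)$. Thus \eqref{sigma} is \eqref{XYZ} multiplied
by $\sigma'$.
\end{proof}

\section{Asymptotic expansions of the EFP in the thermodynamic limit}

From now on $q=0$ and $0<s<r$. We first prove convexity and then treat the two
regimes. Put
\[
t=\sqrt\alpha,\qquad \theta=\alpha\frac{\rmd}{\rmd\alpha},\qquad
\beta=\frac{n^2}{N^2}=\Big(\frac{1-v}{1+v}\Big)^2.
\]
The disordered regime $v>u$ is $\alpha>\beta$, and the ordered regime $v<u$ is
$\alpha<\beta$. All estimates are uniform for $v$ in a fixed compact subset of
$(0,1)$.

\subsection{Convexity}\label{S41}

Equation \eqref{XYZ} now factorizes:
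\begin{equation}\label{ZV}
(\kappa H'')^2=ZV,\qquad V=(4X-N^2)Y+n^2X.
\end{equation}
Its boundary data come from Cauchy's determinant. Since
$D(0)=\det[1/(n+j+k+1)]$, formula \eqref{near1} gives
\begin{equation}\label{at1}
C_{r,s}:=\lim_{\alpha\to1}\frac{F}{(1-\alpha)^{s^2}}
=\prod_{j,k=0}^{s-1}\frac{n+j+k+1}{j+k+1}
=\frac{G(N+1)G(n+1)G(s+1)^2}{G(r+1)^2G(2s+1)},
\end{equation}
where $G$ is the Barnes function. As $\alpha\to0$, the ratio
$K(\alpha,\alpha)/\alpha^n$ tends to the $(0,0)$ entry of the inverse of the
matrix $[1/(n+j+k+1)]$. Hence
\begin{equation}\label{at0}
H\sim(n+1)\binom r{s-1}^2\alpha^{n+1},\qquad Z\sim s^2\binom rs^2\alpha^n.
\end{equation}
Thus $H$ is a rational function without poles on $[0,1]$, with $H(0)=0$ and
$H(1)=s^2$. On $(0,1)$ we have
\begin{equation}\label{pos}
0<H\le s^2\alpha,\qquad H'>0,\qquad Z>H.
\end{equation}
Indeed, $H$ and $H'$ are positive by \eqref{HK}, because the zeros of $P_s$ and
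$P_{s-1}$ lie to the right of $\alpha$. The upper bound says that
$F/(1-\alpha)^{s^2}$ is nondecreasing.

\begin{lemma}\label{convex}
The function $H$ is convex on $[0,1]$.
\end{lemma}

\begin{proof}
Let $f=\sqrt Z$. Since $Z'=(1-\alpha)H''$, we have $\theta f=\kappa H''/(2f)$,
and \eqref{ZV} reads $4(\theta f)^2=V$. Differentiate this and cancel the factor
$H''$, which is not identically zero by \eqref{at0}. We obtain
\begin{equation}\label{feq}
4\theta^2f=\frac{U}{1-\alpha}f,\qquad U=n^2-N^2\alpha+8\alpha H'-4H.
\end{equation}
The function $\theta f$ vanishes at $0$ and $1$. If it had a negative minimum,
then $U=0$ and $H''<0$ at that point. By \eqref{pos} and $N>2s$,
\[
2\alpha U'=U+16\alpha^2H''+(4H-N^2\alpha)-n^2<0
\]
there. This gives $\theta^3f<0$, which is impossible at a minimum of $\theta f$.
\end{proof}

Write $H=H_0+E$, where $H_0=(Nt-n)^2/4$. Substitution gives
\begin{equation}\label{VE}
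V=\frac{nN}{t}E+4E'(\alpha E'-E),\qquad H_0''=\frac{nN}{8t^3}.
\end{equation}

\begin{lemma}\label{rough}
On $[\beta,1]$ we have $0\le E\le N/8$.
\end{lemma}

\begin{proof}
Note that $E(0)<0$, $E(\beta)>0$, and $E(1)=0$. At an interior critical point of
$E$, equation \eqref{ZV} becomes $(\kappa H'')^2=nNZE/t$. This excludes a
negative minimum on $[\beta,1]$. At the maximum of $E$ over $[0,1]$ we have
$0\le H''\le H_0''$ and $Z>H\ge E>0$, so $E^2\le nN/(64t)$. Also $H_0'=H'>0$
there, that is, $t>n/N$.
\end{proof}

\subsection{Asymptotic expansion in the disordered regime}

We first construct a formal solution. Put $\rho=v^2/(1-v^2)=s^2/(nN)$,
$\varepsilon=1/(4s^2)$, and
\begin{gather*}
z=\frac{H_0+(1-\alpha)H_0'}{s^2}=1-\frac{(1-t)^2}{4\rho t}
=\frac{v^2-u^2}{v^2(1-u^2)},\\
p=(1-z)+\rho(1-z)^2=\frac{(1-\alpha)^2}{16\rho\alpha}.
\end{gather*}
Then $\kappa z'=2tp$, and $z$ increases from $0$ to $1$ on $[\beta,1]$. Write
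$E=tm/4$ and $m=py$, and denote $\rmd/\rmd z$ by a dot. Using \eqref{VE} and
$\kappa H''=\alpha Z'$, we find
\begin{gather*}
Z=s^2J,\qquad J=z+\varepsilon(2p\dot m-\dot pm),\\
(\kappa H'')^2=\frac{s^4p}{4\rho}\dot J^2,\qquad
V=\frac{s^2p}{4\rho}\big(y+\varepsilon(\dot m^2-\rho my)\big).
\end{gather*}
So \eqref{ZV} takes the form
\begin{equation}\label{yeq}
y=\dot J^2/J-\varepsilon(\dot m^2-\rho my).
\end{equation}

\begin{lemma}\label{formal}
Equation \eqref{yeq} has a unique formal solution
$\sum_{k\ge0}\varepsilon^ky_k$. Here $y_0=1/z$, and for $k\ge1$ the coefficient
$y_k$ is a polynomial in $\rho$ and $1/z$ divisible by $1/z^2$.
\end{lemma}

\begin{proof}
On the right side of \eqref{yeq}, $y$ always comes with a factor $\varepsilon$.
Iteration starting from $1/z$ therefore determines the $y_k$ as polynomials in
$\rho$, $z$, $1/z$. Suppose that an iterate is $z^{-1}+cz^{-2}+O(z^{-3})$ as
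$z\to\infty$, coefficientwise in $\varepsilon$. With
$\ell=\rho(1+2\rho-2\rho c)$ we get
\[
J=(1+\varepsilon\ell)z+O(1),\qquad \dot m^2-\rho my=\ell z^{-1}+O(z^{-2}).
\]
Hence the next iterate is again $z^{-1}+O(z^{-2})$.
\end{proof}

In terms of $\xi=(1+\rho)/z$, $g=1+2\rho$, and $\gamma=\rho(1+\rho)$, two
iterations give
\begin{equation}\label{y12}
\begin{split}
(1+\rho)^2y_1&=9\xi^4-9g\xi^3+(1+9\gamma)\xi^2,\\
(1+\rho)^3y_2&=756\xi^7-1665g\xi^6+90(13+64\gamma)\xi^5-270g(1+9\gamma)\xi^4\\
&\quad+10(1+45\gamma+198\gamma^2)\xi^3-9g\gamma(1+17\gamma)\xi^2.
\end{split}
\end{equation}

\begin{proposition}\label{compare}
Let $\tilde E=\frac14tp\sum_{k=0}^M\varepsilon^ky_k$. For every $\delta>0$ we
have $E-\tilde E=O(s^{-2M-2})$ uniformly on $I_\delta=[\beta+\delta,1]$.
\end{proposition}

\begin{proof}
By \eqref{ZV} and \eqref{VE},
\begin{equation}\label{fix}
\frac{nN}{t}E=\frac{(\kappa H'')^2}{Z}+4E'(E-\alpha E').
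\end{equation}
Define $\tilde H=H_0+\tilde E$ and $\tilde Z=\tilde H+(1-\alpha)\tilde H'$. By
construction, these functions satisfy \eqref{fix} on $I_\delta$ up to an error
$O(s^{-2M})$. On $I_\delta$ the function $\tilde E$ and its derivatives are
$O(1)$, while $\tilde H''$, $\tilde Z$, and $nN$ lie between two positive
multiples of $s^2$ for large $s$. Also $\tilde E(1)=E(1)=0$.

Suppose that $|E-\tilde E|\le\eta$ on $I_\delta$, where $\eta=O(s)$. We claim
that
\begin{equation}\label{gain}
E-\tilde E=O\big(s^{-2}(\eta+\eta^2+s^{-2M})\big)\qquad\text{on }I_{2\delta}.
\end{equation}
For either sign, consider the $C^2$ function
\[
\pm(E-\tilde E)-\eta\,\delta^{-3}\max(\beta+2\delta-\alpha,0)^3.
\]
It is nonpositive at both ends of $I_\delta$ and equals $\pm(E-\tilde E)$ on
$I_{2\delta}$. If its maximum is positive, then at the point of maximum
\[
E'-\tilde E'=O(\eta),\qquad Z-\tilde Z=O(\eta),\qquad
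\pm(H''-\tilde H'')\le O(\eta).
\]
Since $H''\ge0$ by Lemma~\ref{convex}, the last inequality implies
$\pm\big((H'')^2-(\tilde H'')^2\big)\le O(s^2\eta)$. Subtracting the two versions
of \eqref{fix}, we get $\pm nN(E-\tilde E)\le O(\eta+\eta^2+s^{-2M})$ at that
point. This bounds the maximum and proves \eqref{gain}.

Lemma~\ref{rough} allows us to start with $\eta=O(s)$. Successive applications
of \eqref{gain} give $O(1),O(s^{-2}),\dots,O(s^{-2M-2})$. There are finitely many
steps and $\delta$ is arbitrary, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Differentiation gives $\kappa\varphi'=(v-u)^2/(v(1+u))^2=H_0/s^2$. Hence
$(\log F+s^2\varphi)'=-E/\kappa$, and by \eqref{at1}
\begin{equation}\label{logF}
\log F=-s^2\varphi+(\log C_{r,s}+s^2\varphi_1)
+\int_\alpha^1\frac E\kappa\,\rmd\alpha,
\end{equation}
where $\varphi_1$ is the limit of $\varphi+\log(1-\alpha)$ as $\alpha\to1$, namely
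\[
\varphi_1=\log4v-\frac{(1-v)^2}{2v^2}\log(1-v)-\frac{(1+v)^2}{2v^2}\log(1+v).
\]

Lemmas~\ref{convex} and \ref{rough} give $0<H'\le H'(1)\le H_0'(1)$, so
$E-\tilde E=O(s^2(1-\alpha))$ on $I_\delta$. The geometric mean of this bound and
that of Proposition~\ref{compare} is $O(s^{-M}\sqrt{1-\alpha})$. Since $M$ is
arbitrary and $\kappa z'=2tp$, we obtain the uniform expansion
\[
\int_\alpha^1\frac E\kappa\,\rmd\alpha\sim
-\frac18\log z+\frac18\sum_{k\ge1}\varepsilon^k\int_z^1y_k\,\rmd z.
\]

For the constant in \eqref{logF} we use Barnes' expansion \cite{B},
\[
\log G(x+1)\sim\frac{x^2}2\log x-\frac{3x^2}4+\frac x2\log2\pi-\frac{\log x}{12}
+\zeta'(-1)+\sum_{k\ge1}\frac{B_{2k+2}\,x^{-2k}}{4k(k+1)},
\]
where $B_4=-\frac1{30}$, $B_6=\frac1{42},\dots$ are the Bernoulli numbers. In the
logarithm of \eqref{at1}, the first terms add up to $-s^2\varphi_1$, the second
and third terms cancel, and the next two give
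$-\frac1{12}\log\frac{s(1-v^2)}2+\zeta'(-1)$. This proves the stated expansion,
with
\[
a_{2k}=\frac1{2^{2k+3}}\int_z^1y_k\,\rmd z+\frac{B_{2k+2}}{4k(k+1)}
\bigg[\frac{v^{2k}}{(1+v)^{2k}}+\frac{v^{2k}}{(1-v)^{2k}}-2v^{2k}+2-4^{-k}\bigg].
\]
By Lemma~\ref{formal} the integral is a polynomial in $\rho$ and $1/z$. So
$a_{2k}$ is rational in $u^2$ and $v^2$, with poles only at $v^2=1$ and
$v^2=u^2$. Inserting \eqref{y12} gives $a_2$ and $a_4$.
\end{proof}

\subsection{Asymptotic expansion in the ordered regime}

In this regime \eqref{feq} is linear up to an exponentially small term, and the
usual WKB series applies. Fix $\delta>0$, let $0<\alpha\le\beta-\delta$, and put
\[
R=\sqrt{\frac{n^2-N^2\alpha}{1-\alpha}}=r\sqrt{\frac{(u-v)(1-uv)}u},
\qquad \omega=\theta\log Z.
\]
Then $R$ lies between two positive multiples of $s$. We have $\omega\ge0$ by
Lemma~\ref{convex}, and $\omega(0)=n=R(0)$. Equation \eqref{feq} becomes
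\begin{equation}\label{ric}
\omega^2+2\theta\omega=\frac{4\theta^2f}f=R^2+Q,\qquad
Q=\frac{4(\alpha X+Y)}{1-\alpha}.
\end{equation}
Without $Q$, this has the formal solution $\hat\omega=\sum_{k\ge-1}\omega_k$, where
\[
\omega_{-1}=R,\qquad
2R\omega_k=-2\theta\omega_{k-1}-\sum_{j=0}^{k-1}\omega_j\omega_{k-1-j}.
\]
For $k\ge0$, $s^k\omega_k$ is a smooth function of $(\alpha,v)$ that vanishes at
$\alpha=0$.

\begin{lemma}\label{wkb}
For every $M$, the functions $\omega$ and $\theta\omega$ differ from sufficiently
long truncations of $\hat\omega$ and $\theta\hat\omega$ by $O(\alpha s^{-M})$,
uniformly on $(0,\beta-\delta]$.
\end{lemma}

\begin{proof}
Convexity and \eqref{pos} give $0\le Y\le\alpha X$ and $f\le f(1)=s$. Thus
$0\le Q\le8\alpha f^2/(1-\alpha)^2$, and $\theta^2f\ge c^2s^2f$ for some $c>0$.
Consequently $f-s(\alpha/(\beta-\delta))^{cs}$ has no positive maximum on
$[0,\beta-\delta]$, so it is nonpositive. Using this with $\delta/2$ in place of
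$\delta$, we get $Q=O(\alpha s^{-M})$ for every $M$.

Let $\tilde\omega=\sum_{k\le M}\omega_k$ and $\Delta=\omega-\tilde\omega$. Then
\[
2\alpha\Delta'+(\omega+\tilde\omega)\Delta=O(\alpha s^{-M}),\qquad \Delta(0)=0.
\]
For large $s$ we have $\omega+\tilde\omega>0$, so $|\Delta|'\le O(s^{-M})$
wherever $\Delta\ne0$. Hence $\Delta=O(\alpha s^{-M})$. The statement on
$\theta\omega$ now follows from \eqref{ric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $L=-\log F$. Then $\theta L=H/(1-\alpha)$ and
\[
\theta^2L=\frac{\alpha Z}{(1-\alpha)^2}=-\frac{Z\,\theta(R^2)}{4rs}>0.
\]
Let $\hat\mu=\sum_{k\ge0}\mu_k$ be the formal solution of
$(\theta+\hat\omega)\hat\mu=\theta\hat\omega$. Again $s^k\mu_k$ is smooth in
$(\alpha,v)$ and vanishes at $\alpha=0$. The leading term is
\[
d:=\mu_0=\theta\log R=-\frac{2rs\alpha}{(1-\alpha)^2R^2}.
\]
Differentiating the equation for $\hat\omega$ gives
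$(\theta+\hat\omega)^2\hat\mu=\theta(R^2)/2$. By Lemma~\ref{wkb}, a sufficiently
long truncation $\tilde\mu$ therefore satisfies
\[
\theta^2(\tilde\mu Z)=Z(\theta+\omega)^2\tilde\mu
=-2rs\,\big(1+O(s^{-M})\big)\,\theta^2L.
\]
Integrating twice from $\alpha=0$ gives $\tilde\mu Z=-2rsL\,(1+O(s^{-M}))$. In
view of \eqref{at0},
\begin{equation}\label{logL}
\log L=\log\bigg[\frac{s}{2r}\binom rs^2\alpha^n\bigg]+\log(-\tilde\mu)
+\int_0^\alpha(\omega-n)\frac{\rmd\alpha}\alpha+O(s^{-M}).
\end{equation}
By Lemma~\ref{wkb} and Stirling's series, each term has a complete uniform
expansion.

It remains to identify the first terms. The function $\chi$ satisfies
$s\theta\chi=-R$, and $s\chi+n\log\alpha\to-2\log(r^rs^{-s}n^{-n})$ as
$\alpha\to0$. It vanishes at $\alpha=\beta$, so it is positive for
$\alpha<\beta$. Take $R$ as the variable, and put $\Sigma=r^2+s^2$ and
$\Pi=n^2N^2$. Then
\[
\theta=Rd\,\partial_R,\qquad d=-\frac{R^2-2\Sigma+\Pi R^{-2}}{8rs}.
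\]
Writing $\mu_k=d\,\tau_k$, we get from the two recursions
\begin{gather*}
\omega_0=-d,\qquad \omega_1=d\,\partial_Rd-\frac{d^2}{2R},\qquad
\omega_2=-\theta\Big(\frac{\omega_1}R\Big),\\
\tau_1=\frac dR-2\partial_Rd,\qquad
\tau_2=\Big(\partial_R-\frac1R\Big)(\omega_1-d\,\tau_1).
\end{gather*}
So \eqref{logL} reads
$\log L\sim-s\chi+\log\big({-d}/(4\pi R)\big)+\sum_{k\ge1}b_ks^{-k}$, where
\begin{align*}
\frac{b_1}s&=\frac16\Big(\frac1r-\frac1s-\frac1n\Big)
+\int_n^R\frac{\omega_1}{Rd}\,\rmd R+\tau_1
=\frac{9R^4+18\Sigma R^2-35\Pi}{48rsR^3},\\
\frac{b_2}{s^2}&=\tau_2-\frac{\tau_1^2}2-\frac{\omega_1}R
=\frac{3R^8-4\Sigma R^6+(22\Pi+12\Sigma^2)R^4-68\Sigma\Pi R^2+35\Pi^2}
{64r^2s^2R^6}.
\end{align*}
Substituting $R^2=r^2(u-v)(1-uv)/u$ and
$\alpha/(1-\alpha)^2=(1-u^2)^2/(16u^2)$ gives the formulas of the theorem.
Finally, $L$ is exponentially small, and $\log(1-F)=\log L+O(L)$.
\end{proof}

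\section{Conclusion}

Section~4 uses little about the EFP beyond its differential equation: only its
regularity, the boundary data \eqref{at1} and \eqref{at0}, and the inequalities
\eqref{pos}. The same argument gives information at finite size, since
Lemma~\ref{rough} holds for all $0<s<r$. The restriction to $q=0$, which is also
made in \cite{KP}, enters through the factorization \eqref{ZV}. We have not
extended the comparison argument to $q>0$.

\end{document}
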